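\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\newcommand{\Hf}{\mathrm{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the first modular sign-change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kowalski, Lau, Soundararajan and Wu proved that a primitive cusp
  form of weight $k$ and level $N$ has a negative Hecke eigenvalue at
  some integer $n\ll (k^2N)^{9/20}$ coprime to $N$. We give a short
  proof, which yields the smaller exponent $5/12$. Apart from
  Deligne's bound and the convexity bound, the only estimates used are
  Mertens' formulas and the mean value of the divisor function.
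\end{abstract}

\maketitle

\section{Introduction}

Vinogradov's bound for the least quadratic non-residue~\cite{V27}
rests on a simple observation. If a real character equals $1$ at all
primes up to $y$, then it equals $1$ at every $y$-friable integer,
that is, every integer with no prime factor larger than $y$. The other
integers are too rare to cancel these until one goes well beyond $y$.
For Hecke eigenvalues the matter is less clear, since non-negative
eigenvalues may be small, and the known arguments pass through
asymptotic formulas for auxiliary multiplicative functions. In this
note we show that Vinogradov's argument applies directly, provided
each integer is weighted by its number of divisors.

We first fix notation and list the classical facts that will be used
(for those on modular forms, see~\cite[\S 5.2, \S 5.11,
Ch.~14]{IK04}). For $k\ge 2$ even and $N\ge 1$, let $\Hf_k^*(N)$ be
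the set of primitive holomorphic cusp forms of weight $k$ for
$\Gamma_0(N)$, and put $Q=k^2N$. The normalized Hecke eigenvalues
$\lambda_f(n)$ of $f\in\Hf_k^*(N)$ are real, and for $\re s>1$ we have
\begin{equation}\label{eq-euler}
L(f,s)=\sum_{n\ge 1}\frac{\lambda_f(n)}{n^s}
=\prod_{p\mid N}\Bigl(1-\frac{\lambda_f(p)}{p^s}\Bigr)^{-1}
\prod_{p\nmid N}\Bigl(1-\frac{\lambda_f(p)}{p^s}
+\frac{1}{p^{2s}}\Bigr)^{-1}.
\end{equation}
Deligne's bound states that $|\lambda_f(p)|\le 2$ for every prime $p$.
For $p\nmid N$ we write $\lambda_f(p)=2\cos\theta_p$ with
$\theta_p\in[0,\pi]$. Expanding the Euler factor then gives
\begin{equation}\label{eq-hecke}
\lambda_f(p^j)\sin\theta_p=\sin((j+1)\theta_p)\qquad(j\ge 0).
\end{equation}
The function $L(f,s)$ is entire, and the convexity bound gives
\begin{equation}\label{eq-convex}
L(f,s)\ll_\eps (Q|s|^2)^{1/8+\eps}
\qquad(\tfrac34\le \re s\le 2).
\end{equation}
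Here and below, $\eps>0$ is arbitrarily small and may change from line
to line.

We write $\tau(n)$ for the number of divisors of $n$ and $P^+(n)$ for
its largest prime factor, with $P^+(1)=1$. We also need the elementary
estimates of Dirichlet and Mertens~\cite[Th.~2.3, Th.~2.7]{MV07}:
\begin{gather}
\sum_{n\le t}\tau(n)=t\log t+O(t)\qquad(t\ge 1),\label{eq-dirichlet}\\
\sum_{z<p\le x}\frac1p
=\log\frac{\log x}{\log z}+O\Bigl(\frac{1}{\log z}\Bigr),
\qquad
\sum_{z<p\le x}\frac{\log p}{p}=\log\frac xz+O(1),\label{eq-mertens}
\end{gather}
the last two for $2\le z\le x$.

\subsection{The first negative Hecke eigenvalue}

Let $n_f$ be the least $n\ge 1$ with $(n,N)=1$ and $\lambda_f(n)<0$.
Iwaniec, Kohnen and Sengupta~\cite{IKS07} proved that
$n_f\ll Q^{29/60}$. Kowalski, Lau, Soundararajan and
Wu~\cite[Th.~1]{KLSW} lowered the exponent to $9/20$, and it is their
theorem that we prove again, in a somewhat stronger form.

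\begin{theorem}\label{th-main}
  For every even $k\ge 2$, every $N\ge 1$ and every
  $f\in\Hf_k^*(N)$, we have
$$
n_f\ll (k^2N)^{5/12}
$$
with an absolute implied constant. In particular,
$n_f\ll (k^2N)^{9/20}$.
\end{theorem}

The interest lies in the proof rather than the exponent.
Matom\"aki~\cite{M12} has obtained $n_f\ll Q^{3/8}$, which to our
knowledge is still the best bound (see~\cite{L26}).

\subsection{Earlier work and the idea of the proof}

As in all these papers, we assume that there is no sign-change up to
$y$ and play a lower bound for a sum of length $y^u$ against the
convexity bound. The simplification is in the lower bound.

In~\cite{KLSW}, a convolution argument replaces $\lambda_f$ by an
auxiliary function. The mean value of that function comes from an
asymptotic formula, uniform in $N$, for squarefree friable integers
coprime to $N$, and its positivity from a numerical computation with
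the Dickman function. Matom\"aki follows the refinement proposed
in~\cite[Rem.~2]{KLSW}, which requires a more general mean value
theorem and the numerical study of an integral equation. For $N=1$ and
$u=1$, Lamzouri~\cite[Th.~1.1]{L17} showed that the sum of the
$\lambda_f(n)$ has the same order as that of the $\tau(n)$, using a
theorem of Hildebrand on non-negative multiplicative functions.

Our observation is that the comparison with $\tau$ can be made
\emph{term by term}. Let $c$ be the completely multiplicative function
with $c(p)=\lambda_f(p)/2$ for $p\nmid N$ and $c(p)=1$ for $p\mid N$.
We will see that
$$
c(p)\ge 8^{-\log p/\log y}\qquad(p\le\sqrt y).
$$
These inequalities multiply, so that $c(n)\ge 8^{-u}$ for every
$\sqrt y$-friable $n\le y^u$. It then suffices to bound from above the
contribution of the integers with a large prime factor, as Vinogradov
does. No convolution argument or asymptotic formula for friable
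integers is needed, and no squarefree or coprimality condition appears
in the sums.

The inequality for $c(p)$ comes from the fact that $\theta_p$ is small
when $\lambda_f$ is non-negative at the first few powers of $p$. That
fact is due to~\cite[Rem.~2]{KLSW}, and we include its short proof.

\section{Proof of Theorem~\ref{th-main}}

Let $f\in\Hf_k^*(N)$, and suppose that $y\ge 4$ satisfies
\begin{equation}\label{eq-hyp}
\lambda_f(n)\ge 0\quad\text{whenever $n\le y$ and $(n,N)=1$.}
\end{equation}
We must show that $y\ll Q^{5/12}$. As above, $c$ is the completely
multiplicative function, with values in $[-1,1]$, given by
$$
c(p)=\begin{cases}
\cos\theta_p&\text{if $p\nmid N$,}\\
1&\text{if $p\mid N$.}
\end{cases}
$$
We put $x=y^u$, where $u>1$ is an absolute constant to be chosen, and
consider
$$
S=\sum_{n\le x}c(n)\tau(n)\log\frac xn.
$$

We begin with the upper bound. By~\eqref{eq-euler}, for $\re s>1$ we
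have
$$
\sum_{n\ge 1}\frac{c(n)\tau(n)}{n^s}
=\prod_p\Bigl(1-\frac{c(p)}{p^s}\Bigr)^{-2}=L(f,s)G(s),
$$
where
$$
G(s)=\prod_{p\mid N}\frac{1-\lambda_f(p)p^{-s}}{(1-p^{-s})^2}
\prod_{p\nmid N}\Bigl(1+\frac{1-c(p)^2}{(p^s-c(p))^2}\Bigr).
$$
For $\re s\ge 3/4$, the factors of the first product are
$1+O(p^{-3/4})$ and those of the second are $1+O(p^{-3/2})$. Hence $G$
is holomorphic and $\ll_\eps N^\eps$ there. We apply Perron's formula
on the line $\re s=2$ and move to $\re s=3/4$ using~\eqref{eq-convex}.
This gives
\begin{equation}\label{eq-upper}
S=\frac{1}{2\pi i}\int_{(3/4)}L(f,s)G(s)\frac{x^s}{s^2}\dd s
\ll_\eps Q^{1/8+\eps}x^{3/4}.
\end{equation}

We turn to the lower bound. By~\eqref{eq-hyp}, we have $c(p)\ge 0$ for
$p\le y$. We claim that moreover
\begin{equation}\label{eq-prime}
c(p)\ge 8^{-\log p/\log y}\qquad(p\le\sqrt y).
\end{equation}
This is clear if $c(p)=1$, so assume that $p\nmid N$ and
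$0<\theta_p\le\pi/2$. Let $j=\lfloor\pi/\theta_p\rfloor$. Then
$\pi<(j+1)\theta_p<2\pi$, so $\lambda_f(p^j)<0$ by~\eqref{eq-hecke}.
Therefore $p^j>y$, and in particular $j\ge 3$. Now
$\cos\pi t\ge 8^{-t}$ on $[0,1/3]$, because the left side is concave,
the right side is convex, and they agree at both endpoints. Thus
$$
c(p)=\cos\theta_p\ge\cos\frac{\pi}{j}\ge 8^{-1/j}
\ge 8^{-\log p/\log y},
$$
which is~\eqref{eq-prime}.

By complete multiplicativity, it follows that for all $n\le x=y^u$ we
have
\begin{equation}\label{eq-pointwise}
c(n)\ge\begin{cases}
8^{-u}&\text{if $P^+(n)\le\sqrt y$,}\\
0&\text{if $\sqrt y<P^+(n)\le y$,}\\
-1&\text{if $P^+(n)>y$.}
\end{cases}
\end{equation}
The weights of these three classes are controlled by the next lemma,
which does not involve $f$ or $N$ and is proved below.

\begin{lemma}\label{lm-count}
Let
$$
D(x)=\sum_{n\le x}\tau(n)\log\frac xn,\qquad
R(x,z)=\sum_{\substack{n\le x\\ P^+(n)>z}}\tau(n)\log\frac xn.
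$$
Then $D(x)=x\log x+O(x)$ for $x\ge 1$. For fixed $v>1$ and
$x\ge 2^v$, we have
$$
R(x,x^{1/v})\le F(v)\,x\log x+O_v(x),
\quad\text{where}\quad
F(v)=2\Bigl(\log v-1+\frac1v\Bigr)>0.
$$
\end{lemma}

Since $\sqrt y=x^{1/(2u)}$ and $y=x^{1/u}$, we obtain
from~\eqref{eq-pointwise} and the lemma that
$$
8^uS\ge D(x)-R(x,\sqrt y)-8^uR(x,y)\ge\delta(u)\,x\log x+O(x),
$$
where
$$
\delta(u)=1-F(2u)-8^uF(u).
$$
Suppose that $\delta(u)>0$. Then either $y$ is bounded by an absolute
constant, or $S\ge x$, in which case~\eqref{eq-upper} gives
$x\ll_\eps Q^{1/2+\eps}$. In both cases
\begin{equation}\label{eq-final}
y\ll_\eps Q^{1/(2u)+\eps}.
\end{equation}
Finally, from $8^{6/5}<13$, $\log 2<0.694$ and $\log\frac65<0.1824$ we
get
$$
\delta(\tfrac65)>1-F(\tfrac{12}{5})-13F(\tfrac65)
=\tfrac{13}{2}-2\log 2-28\log\tfrac65>0.
$$
By continuity, we may fix $u>6/5$ with $\delta(u)>0$. For $\eps$ small
enough, \eqref{eq-final} then gives $y\ll Q^{5/12}$, which proves
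Theorem~\ref{th-main}.

\begin{proof}[Proof of Lemma~\ref{lm-count}]
By~\eqref{eq-dirichlet}, we have
$$
D(x)=\int_1^x\sum_{n\le t}\tau(n)\,\frac{\mathrm{d}t}{t}=x\log x+O(x).
$$
Each $n$ counted in $R(x,z)$ can be written as $pm$ with $z<p\le x$
and $m\le x/p$. As $\tau(pm)\le 2\tau(m)$, we find that
$$
R(x,z)\le 2\sum_{z<p\le x}D\Bigl(\frac xp\Bigr)
=2x\sum_{z<p\le x}\frac{\log x-\log p+O(1)}{p}.
$$
For $z=x^{1/v}$, the right side is $F(v)\,x\log x+O_v(x)$
by~\eqref{eq-mertens}.
\end{proof}

\begin{remark}
  The exponent $9/20$ needs no numerical value of a logarithm. For
  $v\ge 1$ we have $2\log v\le v-1/v$, so $F(v)\le (v-1)^2/v$. Since
  $8^{9/8}<16$, this gives
$$
\delta(\tfrac98)\ge 1-\tfrac{25}{36}-\tfrac{16}{72}=\tfrac1{12}.
$$
Hence~\eqref{eq-final} holds with $1/(2u)=4/9<9/20$. On the other
hand, $\delta(4/3)<0$, so the argument does not recover Matom\"aki's
exponent $3/8$.
\end{remark}

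\begin{remark}
  As in~\cite{IKS07} and~\cite{KLSW}, subconvexity improves the
  result. Suppose that $L(f,\frac12+it)\ll (Q(1+|t|)^2)^{\eta}$
  uniformly in $f$ and $t$, for some fixed $0<\eta\le 1/4$. By the
  Phragm\'en--Lindel\"of principle, \eqref{eq-convex}
  and~\eqref{eq-upper} then hold with $\eta/2$ in place of $1/8$. The
  lower bound is unchanged, and we obtain $n_f\ll_\eta Q^{5\eta/3}$.
\end{remark}

\end{document}
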